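\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\g{\mathfrak g}\def\h{\mathfrak h}\def\p{\mathfrak p}\def\m{\mathfrak m}
\def\q{\mathfrak q}\def\s{\mathfrak s}\def\z{\mathfrak z}
\def\kk{\mathfrak k}\def\ft{\mathfrak t}
\def\so{\mathfrak{so}}\def\fsl{\mathfrak{sl}}\def\fsp{\mathfrak{sp}}
\def\ep{\varepsilon}\def\F{\mathcal F}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Poisson centre of truncated parabolic subalgebras]{Polynomiality and non-polynomiality for the Poisson centre of truncated parabolic subalgebras.}
\author{Claude}
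\date{Autonomous unpublished manuscript}

\begin{abstract}
For every parabolic subalgebra of a simple Lie algebra of type B or D, we decide whether the Poisson centre of its canonical truncation is a polynomial algebra. There are counterexamples in every rank $n\ge 6$. We also settle the question for the maximal parabolic subalgebras of all simple Lie algebras: there are exactly two exceptions, both in type ${\rm E}_8$. Finally we list the simple Lie algebras for which polynomiality holds for all parabolic subalgebras.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $k$ is an algebraically closed field of characteristic zero.

Let $\p$ be a parabolic subalgebra of a simple Lie algebra $\g$ over $k$. The semi-invariants of $\p$ in its symmetric algebra $S(\p)$ span the Poisson semicentre $Sy(\p)$, which is also the Poisson centre of the canonical truncation $\p_\Lambda$ of $\p$. We ask when $Sy(\p)$ is a polynomial algebra.

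This is so for $\p=\g$ by Chevalley's theorem, and for a Borel subalgebra by Joseph \cite{J1}. Fauquant-Millet and Joseph \cite{FJ1,J2} bounded the formal character of $Sy(\p)$ from below and from above, and proved polynomiality when the two bounds agree. They always agree in types A and C. Panyushev, Premet and Yakimova \cite{PPY} proved polynomiality, outside type ${\rm E}_8$, when $\p_\Lambda$ is the centralizer of a highest root vector. Yakimova \cite{Y} showed that it fails for this centralizer in type ${\rm E}_8$. To our knowledge no other counterexample was known.

The closest earlier work is that of Fauquant-Millet and Lamprou \cite{FL1,FL2}. By constructing adapted pairs, they completed the proof of polynomiality for maximal parabolic subalgebras in types B, D and ${\rm E}_6$, and added one case in type ${\rm E}_7$. Fauquant-Millet \cite{F} then treated several non-maximal families in types B and D, among them the stabilizers of isotropic flags with two even dimensions $s,\,s+2$.

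In this paper we first treat all parabolic subalgebras in types B and D. Let $\p\subset\so_N$ be the stabilizer of an isotropic flag with dimensions $0<s_1<\dots<s_r$, where $s_r-s_{r-1}\ge2$ if $N=2s_r$. We prove (Theorem~\ref{thmBD}) that \emph{$Sy(\p)$ fails to be polynomial exactly when one of the following holds:}
\begin{enumerate}
\item[(I)] \emph{for some $i$ with $2\le i\le r-1$, the numbers $s_{i-1},s_i,s_{i+1}$ are even and $s_i+s_{i+1}\ne N-2$;}
\item[(II)] \emph{$r\ge3$, $N=2s_r$, the numbers $s_{r-1},s_r$ are even and $s_r-s_{r-1}\ge4$.}
\end{enumerate}
This completes the classification in the classical types. When $Sy(\p)$ is polynomial we give explicit generators.

Next we finish the maximal case. We prove (Theorem~\ref{thmmax}) that \emph{the semicentre of the maximal parabolic subalgebra attached to a simple root $\alpha_s$ is polynomial, unless $\g$ is of type ${\rm E}_8$ and $s=2$ or $s=8$.} The exception $s=8$ is Yakimova's, and $s=2$ is new. The cases $s=4,6$ in type ${\rm E}_7$ and $s=1,4,5,6,7$ in type ${\rm E}_8$ appear to be new too. The case $s=7$ in type ${\rm E}_7$ falls under the classification of semi-direct products in \cite{PY}; we include it since it needs no extra work.

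Finally we show (Theorem~\ref{thmall}) that \emph{all parabolic subalgebras of $\g$ have a polynomial semicentre if and only if $\g$ is of type ${\rm A}$, ${\rm C}$ or ${\rm G}_2$, or of type ${\rm B}_n$ or ${\rm D}_n$ with $n\le5$.} We do not obtain a full classification of the non-maximal parabolic subalgebras in types ${\rm F}_4$, ${\rm E}_6$, ${\rm E}_7$ and ${\rm E}_8$, and we do not construct Weierstrass sections.

We do not use adapted pairs. In types B and D we write down determinants which generate $Sy(\p)$ once some Pfaffians are inverted, and we compute the poles along these Pfaffians. The main obstruction is that several filtrations of a vector space need not have a common adapted basis, a phenomenon familiar from toric vector bundles \cite{Kl}. In types ${\rm E}_7$ and ${\rm E}_8$ we restrict to an orthogonal subalgebra to get an upper bound which, as in \cite{FL2}, we compare with the lower bound of \cite{FJ1}. The idea of measuring Weyl group invariants by their degree along a line, and that of contradicting a bound on the sum of degrees, come from \cite{PPY,Y}.

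\section{Preliminaries.}\label{prelim}

Fix a Cartan subalgebra $\h$ and a set $\pi$ of simple roots, numbered as in \cite{Bou}, with fundamental weights $\varpi_i$. For a root $\alpha$, let $X_\alpha$ be a root vector and $r_\alpha$ the reflection. Let $\p$ be the parabolic subalgebra attached to $\pi'\subsetneq\pi$ and $\m$ its nilradical. Let $\mathbf P$ be the corresponding subgroup of the adjoint group and $\mathbf P'$ its derived group.

Put $A=Sy(\p)$. Since $\p^*=\g/\m$, the algebra $A$ consists of the polynomial functions on $\g$ which are invariant under $\mathbf P'$ and under translation by $\m$. The group $\mathbf P'$ is connected and has no nontrivial character. So every factor in $S(\p)$ of a nonzero element of $A$ lies in $A$, and $A$ is factorial. It is graded by weight and by degree. If it is polynomial, its generators can be chosen homogeneous for both gradings.

We shall use the following known results.

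\smallskip\noindent
(R1) The transcendence degree of $A$ equals $\ind\p_\Lambda=|E(\pi')|$, where $E(\pi')$ is the set of $\langle{\bf ij}\rangle$-orbits in $\pi$ (\cite{FJ2}; see \cite[Sect.~2]{FL2} for the definition).

\smallskip\noindent
(R2) Let $\g$ be of type ${\rm E}_7$ or ${\rm E}_8$ and $\pi'=\pi\setminus\{\alpha_s\}$. Then $\p_\Lambda=[\p,\p]$, and $E(\pi')$ consists of $\{\alpha_s\}$ and the orbits on $\pi'$ of the opposition involution of $\pi'$. Let $A_n\subset A$ be the subspace of weight $n\varpi_s$. By \cite{FJ1} and \cite[II, Thm.~6.7]{J2} one has, coefficientwise,
$$\sum_n\dim A_n\,q^n\ \ge\prod_{\Gamma\in E(\pi')}(1-q^{n_\Gamma})^{-1},\qquad n_\Gamma=2\sum_{\alpha_j\in\Gamma}\frac{(\varpi_j,\varpi_s)}{(\varpi_s,\varpi_s)}.$$

\noindent
(R3) In the same situation $A_2\cap S(\m)\ne0$, and $A_1\cap S(\m)\neq0$ if $s=1,4,6$. Indeed by \cite{J1} the nilradical of the Borel subalgebra has invariants of these weights. They are invariant under the derived Levi subalgebra, hence lie in $S(\m)$.

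\smallskip\noindent
(R4) If $A$ is polynomial, the degrees of homogeneous generators add up to at most $\frac12(\dim\p_\Lambda+\ind\p_\Lambda)$ \cite[Thm.~1.1]{OV}.

\smallskip\noindent
(R5) If $U'\subset A\subset U'[z]$ are factorial domains, with $z$ an indeterminate and $A$ of transcendence degree one over $U'$, then $A$ is a polynomial ring over $U'$ \cite[Thm.~4.1]{AEH}.

\section{Some semi-invariants in types B and D.}\label{semi}

In Sections~\ref{semi}--\ref{secBD}, $\g=\so(V)$, where $V$ has dimension $N\ge5$ and a non-degenerate symmetric form $(\,,)$. The algebra $\p$ is the stabilizer of an isotropic flag $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r$. Put
$$s_i=\dim V_i,\qquad a_i=s_i-s_{i-1},\qquad m=N-2s_r.$$
If $m=0$ we assume $a_r\ge2$, since otherwise $V_r$ can be removed without changing $\p$. Choose a basis $v_1,\dots,v_{s_r}$ of $V_r$ adapted to the flag, of weights $\ep_1,\dots,\ep_{s_r}$, and put $\omega_i=\ep_1+\dots+\ep_{s_i}$.

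To $X\in\g$ we attach a skew form and a symmetric form,
$$\xi(v,w)=(Xv,w),\qquad\psi(v,w)=(Xv,Xw).$$
Let $K_i$ be the radical of $\xi|_{V_i}$ and $W_i=\{v\in V_i\mid\xi(v,V_{i-1})=0\}$. Write $V=V_r\oplus H\oplus V_r'$, with $V_r'$ isotropic and orthogonal to $H$, and $V_r^\perp=V_r\oplus H$. For $v\in V_r$ let $Mv\in V_r$ and $Bv\in H$ be the components of $Xv$. Then
\begin{equation}\label{psi}
\psi(v,w)=(Bv,Bw)+\xi(v,Mw)+\xi(w,Mv)\qquad(v,w\in V_r).
\end{equation}
As $X$ varies, $\xi|_{V_r^\perp}$ is an arbitrary skew form, and it determines $B$. Once it is fixed, $\psi|_{V_r}$ is an arbitrary symmetric form subject to $\psi(v,w)=(Bv,Bw)$ on $K_r$.

Let $I$ be the set of $i\ge1$ with $s_i$ even. For $i\in I$ put $P_i=\Pf(\xi|_{V_i})$, an irreducible polynomial, and put $P_0=1$. If $s_i$ is odd, let $\kappa_i\in K_i$ be the vector whose coordinates are the signed maximal sub-Pfaffians of $\xi|_{V_i}$, and put $f_i=\psi(\kappa_i,\kappa_i)$. If $s_{i-1}$ and $s_i$ are odd, put $g_i=\psi(\kappa_{i-1},\kappa_i)$. If $N-s_r$ is even, put $Q=\Pf(\xi|_{V_r^\perp})$. Finally set, for $1\le i\le r$,
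$$\Phi_i(t)=\det\begin{pmatrix}(\psi+t\xi)|_{V_i\times V_i}&\xi|_{V_i\times V_{i-1}}\\ \xi|_{V_{i-1}\times V_i}&0\end{pmatrix},\qquad
\Phi_{r+1}(t)=\det\bigl(\xi+t(\,,)\bigr)|_{V_r^\perp}.$$

Adding $Z\in\m$ to $X$ does not change $\xi|_{V_r^\perp}$, and adds $\xi(v,Zw)+\xi(w,Zv)$ to $\psi(v,w)$ for $v,w\in V_r$. Since $ZV_i\subset V_{i-1}$, none of the above functions changes (for $\Phi_i$, use row and column operations). So they are semi-invariants. The weights of $P_i$, $f_i$, $g_i$, $Q$, $\Phi_i$, $\Phi_{r+1}$ are respectively
$$\omega_i,\quad2\omega_i,\quad\omega_{i-1}+\omega_i,\quad\omega_r,\quad2\omega_{i-1}+2\omega_i,\quad2\omega_r.$$

We write $\doteq$ for equality up to a nonzero factor depending only on $\xi|_{V_r}$ and on the choice of bases. If $K_i\cap V_{i-1}=0$, then $\dim W_i=a_i$, the radical of $\xi|_{W_i}$ is $K_{i-1}\oplus K_i$, and
\begin{equation}\label{PhiW}
\Phi_i(t)\doteq\det(\psi+t\xi)|_{W_i}.
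\end{equation}
This is an even polynomial in $t$. Its degree is at most the rank of $\xi|_{W_i}$, and the coefficient in that degree is $\doteq\det\psi|_{K_{i-1}\oplus K_i}$. Similarly $\Phi_{r+1}$ is even or odd, of degree at most $m-\dim K_r$, and the coefficient in that degree is $\doteq\det\psi|_{K_r}$.

Let $2d_i$ be the generic rank of $\xi|_{W_i}$, that is, $a_i$ minus the number of odd integers among $s_{i-1},s_i$. Put $m'=m$ if $s_r$ is even and $m'=m-1$ otherwise. After rescaling by constants,
$$\Phi_i=\Delta_it^{2d_i}+\sum_{j\ge1}\phi_{i,j}t^{2d_i-2j},\qquad\Phi_{r+1}=w_rt^{m'}+\sum_{j\ge1}\phi_{r+1,j}t^{m'-2j}.$$
Here $w_i=P_i^2$ or $f_i$ according as $s_i$ is even or odd, and $\Delta_i=w_{i-1}w_i$, except that $\Delta_i=f_{i-1}f_i-g_i^2$ when $s_{i-1}$ and $s_i$ are odd. Indeed the formulas for the leading coefficients hold up to a function of $\xi|_{V_r}$. That function is invariant under the Borel subgroup of $GL(V_r)$, which has a dense orbit on skew forms. When the leading coefficient is not identically zero, we let $\chi_i$ and $c_{i,j}$ be the quotients of $\Phi_i$ and $\phi_{i,j}$ by it.

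Let $\F$ be the following list:
\begin{itemize}
\item all $P_i$ ($i\in I$), $f_i$ and $g_i$;
\item the $\phi_{i,j}$ with $i\le r$ and $1\le j\le d_i$;
\item the $\phi_{r+1,j}$ with $1\le j<m'/2$, and $Q$ if $m'$ is even and positive.
\end{itemize}
If $s_r$ is odd and $m\le2$, we modify the entry $f_r=(B\kappa_r,B\kappa_r)$. For $m=0$ it vanishes and we omit it. For $m=1$ we replace it by its square root, which is a multiple of $Q$. For $m=2$ we replace it by its two factors, the coordinates of $B\kappa_r$ in an isotropic basis of $H$.

The list has $r+\sum\lfloor a_i/2\rfloor+\lfloor m'/2\rfloor$ elements, plus one if $m=2$ and $s_r$ is odd. This number is $|E(\pi')|$. Indeed each root of $\pi\setminus\pi'$ gives one orbit, and there are $r$ such roots, or $r+1$ if $m=2$. The factor $\mathfrak{gl}_{a_i}$ of the Levi subalgebra gives $\lfloor a_i/2\rfloor$ orbits, and $\so_m$ gives $\lfloor m'/2\rfloor$ if $m\ge3$. When $m=0$ and $s_r$ is odd, two of these orbits merge.

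\section{A lemma of localization.}\label{loc}

\begin{lemma}\label{pencil}
Let $\xi$ be a skew form of rank $2d$ on a space $W$, with radical $K$, and let $\psi_0$ be a symmetric form on $K$ of corank at most one. As $\psi$ runs over the symmetric forms extending $\psi_0$, the coefficients of $t^{2d-2},\dots,t^2,1$ in $\det(\psi+t\xi)$ take all values.
\end{lemma}

\begin{proof}
Write $W=K\oplus W^0$. If $\psi_0$ is non-degenerate, take $K$ and $W^0$ orthogonal for $\psi$. The determinant is then a nonzero multiple of the characteristic polynomial of an arbitrary element of $\fsp(W^0)$.

Otherwise we split off the non-degenerate part of $\psi_0$, and may assume that $K$ is a line, $\psi_0=0$ and $d\ge1$. Choose $\psi(K,\cdot)$ nonzero on $W^0$, with kernel $W^1$. The determinant is a nonzero multiple of $\det(\psi+t\xi)|_{W^1}$. Now $\xi|_{W^1}$ has rank $2d-2$, and its radical is a line on which $\psi$ is arbitrary. We conclude by induction on $d$.
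\end{proof}

There is an analogue for $\Phi_{r+1}$. Take $B$ injective on $K_r$ and zero on a complement of $K_r$, and let $H_1$ be the orthogonal of $BK_r$ in $H$. Up to nonzero factors depending on $\xi|_{V_r}$ and $B$,
\begin{equation}\label{last}
\Phi_{r+1}=\det\bigl(\xi+t(\,,)\bigr)|_{H_1},\qquad Q=\Pf(\xi|_{H_1}),
\end{equation}
and $\xi|_{H_1}$ is arbitrary. If $\psi|_{K_r}$ is non-degenerate, these are the characteristic polynomial and the Pfaffian of an arbitrary element of $\so(H_1)$. If $K_r$ is a line, $m\ge3$ and $BK_r$ is isotropic, we are in the same situation with $K_r,H$ replaced by $BK_r,H_1/BK_r$. By induction on $m$ we see that, when $K_r$ is a line and $m\ge3$, the functions $f_r$, $\phi_{r+1,j}$, $Q$ of $\F$ take all values.

Call $\xi|_{V_r}$ a \emph{matching} if it is a combination, with nonzero coefficients, of forms $v_a^*\wedge v_b^*$ indexed by disjoint pairs $(a,b)$. Then all $K_i$ and $W_i$ are spanned by basis vectors. Moreover $W_i\cap W_j\subset K_i\cap K_{j-1}$ for $i<j$. So once the entries of $\psi$ on all $K_i\times K_i$ are chosen, its other entries on the $W_i\times W_i$ can be chosen independently for each $i$. The \emph{standard} pairs are the $(2a-1,2a)$.

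\begin{lemma}\label{local}
The list $\F$ is algebraically independent, and $A$ is contained in
$$L=k[\F][P_i^{-1}\mid i\in I].$$
\end{lemma}

\begin{proof}
Use matchings with the standard pairs. Their coefficients let us prescribe any nonzero values for the $P_i$. We have $K_i=0$ or $kv_{s_i}$ according as $s_i$ is even or odd, so \eqref{PhiW} applies for all $i$. The $f_i$ and $g_i$ are, up to $\doteq$, distinct entries of $\psi$. By Lemma~\ref{pencil} and \eqref{last}, the image of $\F:\g\to k^{|\F|}$ contains every point at which all $P_i$ are nonzero and no triple $(f_{i-1},f_i,g_i)$ vanishes. Hence $\F$ is algebraically independent, and its image meets densely every irreducible hypersurface other than the $P_i=0$.

Using Kostant sections \cite{Ko} in the symplectic algebras and in $\so(H_1)$, the preimage of a generic point can be chosen rationally. The one exception is that, for $s_r$ odd and $m\ge3$, we take $B\kappa_r$ to be $\sqrt{f_r}$ times a fixed unit vector. Evaluation at this preimage is a $k[\F]$-algebra map from $A$ to $k(\F)$, or to $k(\F)(\sqrt{f_r})$. It is injective because $A$ has transcendence degree $|\F|$, by (R1). For $m\ge3$ the function $f_r$ is not a square on $\g$. So in all cases $A\subset k(\F)$.

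Write $F\in A$ as $F_1/F_2$ with $F_1,F_2\in k[\F]$ coprime. Then $F_1$ vanishes at each point of the image where $F_2$ vanishes. By the first paragraph, the only possible irreducible factors of $F_2$ are the $P_i$.
\end{proof}

\section{Poles along the Pfaffians.}\label{poles}

For $i\in I$ let $\ord_i$ be the order of vanishing along $P_i=0$. By Lemma~\ref{local},
\begin{equation}\label{A}
A=\{F\in L\mid\ord_iF\ge0\text{ for all }i\in I\}.
\end{equation}
Write $k[P^{\pm1}]$ for the ring of Laurent polynomials in the $P_i$. A \emph{chart at $i$} is a list of free generators of $L$ over $k[P^{\pm1}]$ which have no pole along $P_i=0$ and which, together with the $P_j$ for $j\ne i$, are algebraically independent on $P_i=0$. If $F\in L$ is expanded in a chart at $i$, then $\ord_iF$ is the least exponent of $P_i$ that occurs.

We call $j\le r$ an \emph{even block} if $s_{j-1}$ and $s_j$ are even, and we call $r+1$ an even block if $s_r$ is even. For an even block put $C_j=c_{j,1}$. Thus $C_{r+1}=0$ if $m\le1$, and $C_{r+1}$ is a multiple of $Q^2/P_r^2$ if $m=2$.

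\begin{proposition}\label{chart}
Let $i\in I$. A chart at $i$ is obtained from $\F$ by removing the $P_j$ and making the following changes.
\begin{enumerate}
\item[(a)] Suppose $i<r$ or $m\ge1$. If $i$ and $i+1$ are both even blocks, replace $\phi_{i,1}$ by $P_i(C_i-C_{i+1})$. Otherwise change nothing.
\item[(b)] Suppose $i=r$ and $m=0$. If $a_r=2$, replace $\phi_{r,1}$ by $C_r$. If $a_r$ is odd, replace $\phi_{r,1}$ by $\phi_{r,1}/P_r$. If $a_r\ge4$ is even, replace $\phi_{r,1}$ and $\phi_{r,2}$ by $P_rC_r$ and $P_r(c_{r,2}-C_r^2/4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The new lists clearly generate $L$. We must check regularity, and find points of $P_i=0$ at which the functions are \emph{free}, that is, take a Zariski dense set of values. Put $s=s_i$.

(a) Use matchings in which the standard pairs $(s-1,s)$, $(s+1,s+2)$ are replaced by $(s-1,s+1)$, $(s,s+2)$, any pair involving an index larger than $s_r$ being omitted. Then $K_i=\langle v_{s-1},v_s\rangle$, and the other $P_j$ are free. For $s_j$ odd, the $K_j$ are distinct coordinate lines. Formula \eqref{PhiW} applies to every $j\le r$, except for $j\in\{i,i+1\}$ with $a_j=1$, in which case there is no $\phi_{j,\cdot}$. As in Lemma~\ref{local}, all $f_j$ and $g_j$ are free, together with the generators coming from the $\Phi_j$ with $j\ne i,i+1$. We take $\psi|_{K_i}$ generic. It is an arbitrary symmetric form, unless $i=r$ and $m=1$, when it has rank one.

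Let $j\in\{i,i+1\}$ with $j\le r$ and $a_j\ge2$. Now $\xi|_{W_j}$ has rank $2d_j-2$, so
$$\phi_{j,1}\doteq\det\psi|_{K_{j-1}\oplus K_j},$$
and $\phi_{j,2},\phi_{j,3},\dots$ are free by Lemma~\ref{pencil}. If $j$ is not an even block, this is a $3\times3$ determinant. It is free, thanks to the entries on $K_{j-1}\times K_j$, because $\psi|_{K_i}\ne0$. If $j$ is an even block, it is $\det\psi|_{K_i}$.

Let $i=r$. By \eqref{last}, for $m\ge3$ we have $\phi_{r+1,1}\doteq\det\psi|_{K_r}$, and the remaining generators coming from $\Phi_{r+1}$ are free. For $m=2$ we have $Q\doteq\det B|_{K_r}$.

This proves (a) unless $i$ and $i+1$ are even blocks. In that case it shows that all the generators other than $\phi_{i,1}$ are free, and it remains to study $C_i-C_{i+1}$.

\smallskip\noindent\underline{First case: $i<r$.}
Where $P_{i-1}P_{i+1}\ne0$, the form $\xi$ is non-degenerate on $W=\{v\in V_{i+1}\mid\xi(v,V_{i-1})=0\}$. Define $\sigma\in\fsp(W)$ by $\psi(v,w)=\xi(\sigma v,w)$. If also $P_i\ne0$, then $W=W_i\oplus W_{i+1}$. Let $\Pi$ be the projection onto $W_i$. By \eqref{PhiW}, $C_i=-\frac12\tr\bigl((\Pi\sigma)^2\bigr)$, and the same formula with $1-\Pi$ gives $C_{i+1}$. Hence
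$$C_i-C_{i+1}=\tfrac12\tr(\sigma^2)-\tr(\Pi\sigma^2).$$
The operator $P_i\Pi$ is regular, since $\Pf(J)J^{-1}$ is polynomial in a skew matrix $J$. At our points it is a nonzero multiple of $v\mapsto\xi(v,v_{s-1})v_s-\xi(v,v_s)v_{s-1}$. So $P_i(C_i-C_{i+1})$ is regular, with value $\doteq\xi(\sigma v_{s-1},\sigma v_s)$.

This value is an affine function of the entry $\psi(v_s,v_{s+1})$, with slope $\doteq\psi(v_{s-1},v_{s-1})\ne0$. Since $v_{s+1}$ lies in no $W_j$, no other generator involves this entry.

\smallskip\noindent\underline{Second case: $i=r$.}
Where $P_{r-1}\ne0$ we have $V_r=V_{r-1}\oplus W_r$. Use an orthonormal basis of $H$. Let $J$ be the matrix of $\xi|_{W_r}$, and let $M:W_r\to W_r$ and $B:W_r\to H$ now denote the corresponding components of $X$. Eliminating $V_{r-1}$ from $\Phi_{r+1}$ leaves a skew matrix $Y$ on $H$, which is regular and does not involve $M$. By \eqref{psi},
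$$\chi_r=\det\bigl(t+J^{-1}(B^TB+JM-M^TJ)\bigr),\qquad\chi_{r+1}=\det(t+Y+BJ^{-1}B^T).$$
The terms of degree four in $B$ cancel in the difference, and
$$C_r-C_{r+1}=\tfrac12\tr(Y^2)-\tr(M^2)+\tr\bigl(J^{-1}(B^TYB-2B^TBM+M^TJM)\bigr).$$
So $P_r(C_r-C_{r+1})$ is regular. At our points, $P_rJ^{-1}\doteq v_{s-1}v_s^T-v_sv_{s-1}^T$. Adding $\lambda v_{s-1}$ to $Mv_s$ changes neither $\xi|_{V_r^\perp}$ nor $\psi|_{V_r}$, hence no element of $\F$. But it changes $P_r(C_r-C_{r+1})$ by $\doteq\lambda(Bv_{s-1},Bv_{s-1})$. This proves (a).

\smallskip
(b) Near a generic point of $P_r=0$, a unipotent triangular change of basis, regular in $\xi$, puts $\xi|_{V_r}$ in the standard pairs. The coefficient $b$ of the last pair is $P_r$ times a unit, so we may compute orders with respect to $b$. Write $W_r=\langle v_{s-1},v_s\rangle\oplus W'$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By \eqref{psi},
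$$(\psi+t\xi)|_{W_r}=\begin{pmatrix}b(\psi_1+tJ)&\psi_2\\ \psi_2^T&\psi_3+t\xi'\end{pmatrix},$$
where $\psi_1,\psi_2,\psi_3$ are regular and take arbitrary values at $b=0$. The generators not coming from $\Phi_r$ are free as before. Expand at $t=\infty$:
$$\psi_2(\psi_3+t\xi')^{-1}\psi_2^T=(T_0+T_2t^{-2}+\cdots)+(\lambda_1t^{-1}+\lambda_3t^{-3}+\cdots)J,$$
with $T_j$ symmetric. We have $T_0=0$ if $a_r$ is even, and $T_0$ has generic rank one if $a_r$ is odd. Then
$$\chi_r=\chi'(t)\Bigl[\Bigl(t-\frac{\lambda_1t^{-1}+\lambda_3t^{-3}+\cdots}{b}\Bigr)^2+\det\Bigl(\psi_1-\frac{T_0+T_2t^{-2}+\cdots}{b}\Bigr)\Bigr],$$
where $\chi'$ is monic, regular and independent of $\psi_1$. Define $\langle\,,\rangle$ by $\det(\psi_1+T)=\det\psi_1+\langle\psi_1,T\rangle+\det T$.

If $a_r=2$, then $C_r=\det\psi_1$, which is regular and free. If $a_r$ is odd, then $bc_{r,1}$ is regular, with value $-2\lambda_1-\langle\psi_1,T_0\rangle$ at $b=0$. If $a_r\ge4$ is even, then $bC_r$ and $b(c_{r,2}-C_r^2/4)$ are regular, with values
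$$-2\lambda_1\qquad\text{and}\qquad\lambda_1\det\psi_1-\langle\psi_1,T_2\rangle+(\text{terms without }\psi_1).$$

On the other hand, at $b=0$ the polynomial $\Phi_r$ does not involve $\psi_1$. For $a_r\ge4$ and $\psi_2$ generic it is a nonzero multiple of $\det(\psi_3+t\xi')|_{\ker\psi_2}$. Here $\xi'$ has rank $2d_r-4$ on $\ker\psi_2$, and $\ker\psi_2\cap K_{r-1}=0$. If $a_r$ is odd, $\xi'$ has a one-dimensional radical on $\ker\psi_2$, so $\phi_{r,2},\phi_{r,3},\dots$ are free by Lemma~\ref{pencil}. If $a_r$ is even, $\lambda_1$ is a nonconstant function of $\psi_2$ alone, and for fixed $\psi_2$ the lemma shows that $\phi_{r,3},\phi_{r,4},\dots$ are free. In both cases the one remaining function is made free by varying $\psi_1$.
\end{proof}

\section{Types B and D.}\label{secBD}

Let $\mathcal E$ be the set of even blocks, with $r+1$ excluded if $m\le2$. If $m=2$ and $r\in\mathcal E$, we write from now on $C_r$ for $C_r-C_{r+1}$. Let $\mathcal C$ be the vector space with basis $(C_j)_{j\in\mathcal E}$. We say that we are in the \emph{quartic case} if $m=0$, $r\in\mathcal E$ and $a_r\ge4$, and we then put $D=c_{r,2}$. Let $L_0$ be the algebra generated over $k[P^{\pm1}]$ by $\mathcal C$, and by $D$ in the quartic case.

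Let $\mathcal G$ be obtained from $\F$ by removing the $P_i$, the $\phi_{j,1}$ with $j\in\mathcal E$, and $\phi_{r,2}$ in the quartic case. If $m=0$, $s_r$ is even and $a_r$ is odd, we also divide $\phi_{r,1}$ by $P_r$. By Proposition~\ref{chart}, at each $i\in I$ there is a chart made of $\mathcal G$ and of elements of $L_0$. So \eqref{A} gives
\begin{equation}\label{split}
A=R\otimes k[\mathcal G],\qquad R=\{F\in L_0\mid\ord_iF\ge0\text{ for all }i\in I\}.
\end{equation}
Counting minimal homogeneous generators, we see that $A$ is polynomial if and only if $R$ is.

Proposition~\ref{chart} also gives the poles. The function $C_j$ has a double pole along $P_{j-1}$ (if $j\ge2$) and along $P_j$ (if $j\le r$), and no other pole. There is one exception: if $m\le2$, the pole of $C_r$ along $P_r$ is simple, and it disappears if $m=0$ and $a_r=2$. Call $i$ \emph{linked} if $i,i+1\in\mathcal E$. Then $C_i-C_{i+1}$ has a simple pole along $P_i$.

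\begin{lemma}\label{yes}
If neither {\rm(I)} nor {\rm(II)} holds, then $R$ is polynomial.
\end{lemma}

\begin{proof}
Since (I) fails, a linked index $i$ satisfies $i=1$, or $i=r$, or else $i=r-1$ with $m=0$ and $a_r=2$. In each case one of $C_i,C_{i+1}$ has no pole except along $P_i$. Choose such a function and subtract it from the other one. Doing this for every linked index gives a new basis $(y_j)$ of $\mathcal C$.

In the quartic case we have $r\le2$, since (II) fails. We then add to the $y_j$ the element $D-y^2/4$, where $y=C_1$ if $r=1$ and $y=C_2-C_1$ if $r=2$.

Multiply each of these elements by the smallest monomial in the $P_i$ that makes it regular. At each $i\in I$, the resulting list, together with $\mathcal G$, differs from the chart of Proposition~\ref{chart} by an invertible triangular change, regular along $P_i=0$. So it is a chart at every $i$ at once. Hence it freely generates $R$ over the polynomial ring in the $P_i$.
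\end{proof}

\begin{lemma}\label{no}
If {\rm(I)} or {\rm(II)} holds, then $R$ is not polynomial.
\end{lemma}

\begin{proof}
The $P_i$ have independent weights, while the $C_j$ and $D$ have weight zero and degrees $2$ and $4$. So $R$ is graded by the monomials in the $P_i$, and also by the \emph{level}, for which $P_i,C_j,D$ count $0,1,2$.

Suppose $R$ is polynomial, with homogeneous generators. There are $|I|$ generators of level $0$, at least $\dim\mathcal C$ of level $1$, and in the quartic case at least one of level $2$. By transcendence degree there are exactly that many, and no others. The generators of level $1$ are monomial multiples of a basis $(y_j)$ of $\mathcal C$. They form a basis of the level $1$ part of $R$ over the polynomial ring in the $P_i$. Therefore
$$\ord_i\textstyle\sum\lambda_jy_j=\min\{\ord_iy_j\mid\lambda_j\ne0\}.$$
So the annihilator $\mathcal C_{i,n}\subset\mathcal C^*$ of $\{y\mid\ord_iy\ge-n\}$ is a coordinate subspace for the basis dual to $(y_j)$. The same is true of intersections of such subspaces.

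Let $(\gamma_j)$ be the basis dual to $(C_j)$. By Proposition~\ref{chart}, $\mathcal C_{i,0}$ is spanned by those $\gamma_j$ for which $C_j$ has a pole along $P_i$. If (I) holds at $i$, then
$$\mathcal C_{i-1,0}\cap\mathcal C_{i,0}=k\gamma_i,\qquad\mathcal C_{i,0}\cap\mathcal C_{i+1,0}=k\gamma_{i+1},\qquad\mathcal C_{i,1}=k(\gamma_i+\gamma_{i+1}).$$
These would be three distinct coordinate lines in one plane, which is impossible.

Suppose (II) holds and (I) does not. Then we are in the quartic case and $s_{r-2}$ is odd, so $r-1$ is not linked. The generator of level $2$ is a monomial multiple of $D+q$, with $q\in S^2\mathcal C$. Both $P_{r-1}^2P_r^2D$ and $P_{r-1}^4P_r(D-C_r^2/4)$ lie in $R$, so the monomial divides $P_{r-1}^2P_r$. By the chart at $r-1$, the coefficient of $C_r^2$ in $q$ is $0$. By the chart at $r$, it is $-1/4$. This is a contradiction.
\end{proof}

From \eqref{split} and the two lemmas we obtain the following theorem.

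\begin{theorem}\label{thmBD}
Let $\p\subset\so_N$ be the stabilizer of an isotropic flag with dimensions $0<s_1<\dots<s_r$, where $s_r-s_{r-1}\ge2$ if $N=2s_r$. Then $Sy(\p)$ is a polynomial algebra if and only if neither {\rm(I)} nor {\rm(II)} holds. In that case it is freely generated by the $P_i$, by $\mathcal G$, and by the elements constructed in the proof of Lemma~\ref{yes}.
\end{theorem}

\begin{remark}\label{gens}
If $m\ge1$ and no two consecutive blocks are even, then $A=k[\F]$. If $r=1$, $s_1$ is even and $m\ge3$, it suffices to replace $\phi_{1,1}$ by $P_1(C_1-C_2)$ in $\F$. This gives the degrees found in \cite{FL2}.
\end{remark}

\begin{example}
Take $\so_{13}$ and the flag $(2,4,6)$, that is, $\pi'=\{\alpha_1,\alpha_3,\alpha_5\}$ in type ${\rm B}_6$. The elements
$$Z_1=P_1^2C_1,\quad Z_2=P_1P_2^2(C_1-C_2),\quad Z_3=P_1P_2P_3(C_1-C_2+C_3),\quad Z_4=P_2^2P_3C_3$$
lie in $A$ and satisfy $P_2Z_3=P_3Z_2+P_1Z_4$. In the hypersurface ring $A'=k[P_i,Z_j]$ each $P_i$ is prime, and $A'$ contains a chart at each $i$. Hence $P_iA\cap A'=P_iA'$, and so $A=A'$. Thus $Sy(\p)$ has seven generators, of degrees $1,2,3,4,7,8,9$, and one relation.
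\end{example}

\section{A lemma of restriction.}\label{restr}

Let $\g$ be of type ${\rm E}_8$, with roots $\pm\ep_a\pm\ep_b$ and $\frac12\sum\pm\ep_a$ (an even number of minus signs). We realize ${\rm E}_7$ as the orthogonal of $\ep_7+\ep_8$ and put $\delta=\ep_8-\ep_7$. We identify $\h$ with $\h^*$. In either type, the roots with integer coordinates define a subalgebra $\kk$, namely $\so_{16}$ or $\so_{12}\times\fsl_2$. Write $\g=\kk\oplus\s$, where $\s$ is spanned by the other root spaces.

Let $\p$ be maximal, attached to $\alpha_s$. We replace $\varpi_s$ by the Weyl conjugate $\varpi$ given in the table; conjugacy is checked from the length of $\varpi$ and the roots orthogonal to it. Thus $\p=\g_{\ge0}$ and $\m=\g_{>0}$ for the grading by $\varpi$. We write $[ab]=\ep_a+\ep_b$ and $[a\bar b]=\ep_a-\ep_b$, so that $\varpi$ is displayed as a combination $\sum b_j\beta_j$ of orthogonal roots. The table also gives the flag stabilized by $\p\cap\kk$ and the integers $n_\Gamma$ of (R2).

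$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|l}
\g&s&\varpi=\sum b_j\beta_j&\text{flag}&n_\Gamma\\ \hline
{\rm E}_7&4&2[12]+[1\bar2]+[34]&(1,4)&1,1,2,2,2\\
&6&[12]+\delta&(2)&1,1,2,2,3,4\\
&7&\frac12([12]+[1\bar2]+\delta)&(1)&2,2,4,4,6\\ \hline
{\rm E}_8&1&[12]+[34]&(4)&1,2,2,3,4,5,6\\
&2&\frac32[12]+[34]+\frac12([1\bar2]+[56]+[5\bar6])&(1,5)&2,2,3,4,6\\
&4&3[12]+2[1\bar2]+[34]+[56]&(1,6)&1,2,2,2,2\\
&5&\frac52[12]+\frac32[1\bar2]+[34]+\frac12([56]+[5\bar6])&(1,5)&1,2,2,2,4\\
&6&2[12]+[1\bar2]+[34]&(1,4)&1,2,2,2,3,4\\
&7&\frac32[12]+\frac12([1\bar2]+[34]+[3\bar4])&(1,3)&1,2,2,4,4,6
\end{array}$$

Let $\ft\subset\h$ be the orthogonal of the $\beta_j$, and let $\z$ be the derived algebra of the centralizer of $\ft$. Let $U_n\subset Sy(\p\cap\kk)$ be the subspace of weight $n\varpi$, and put $U=\bigoplus U_n$. We say that the elements of $U_n$ have weight $n$.

\begin{lemma}\label{inj}
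In each case of the table, restriction to $\kk$ is an injection $A\to U$. Moreover $\z\subset\kk$.
\end{lemma}

\begin{proof}
Take $X=x+\sum X_{-\beta_j}$ with $x\in\ft$ generic. It suffices to show that $\operatorname{ad}X:\s_{\ge0}\to\s/\s_{>0}$ is bijective, for then $\mathbf P\cdot\kk$ is dense in $\g/\m$. The two spaces have the same dimension.

A root $\gamma$ of $\s$ generates, under the $\fsl_2$'s of the $\beta_j$, a module $\bigotimes_{j\in\mathcal J}k^2$, where $\mathcal J=\{j\mid(\gamma,\beta_j)\ne0\}$. On the $j$-th factor $\varpi$ has eigenvalues $\pm b_j$. Since $\gamma$ is orthogonal to exactly one of $[ab]$ and $[a\bar b]$, the table shows that $|\mathcal J|\le3$, and that the largest $b_j$ with $j\in\mathcal J$ is at least the sum of the others. As $(\gamma,\gamma)=2>|\mathcal J|/2$, the root $\gamma$ does not vanish on $\ft$. This gives $\z\subset\kk$, and $x$ acts on the module by a scalar $c\ne0$. In particular the case $\mathcal J=\emptyset$ is clear.

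Otherwise write the module as $\langle v_+,v_-\rangle\otimes M'$, the first factor having the largest $b_j$. Then
$$X(v_+\otimes u)=v_-\otimes u+v_+\otimes X'u,\qquad X(v_-\otimes u)=v_-\otimes X'u,$$
where $X'$ is $c$ plus the lowering operators of $M'$. If the largest $b_j$ exceeds the sum of the others, the parts of degree $\ge0$ and $>0$ are both $v_+\otimes M'$, and the claim follows. In the case of equality, let $u_0$ be the highest vector of $M'$. An element of the kernel must be a multiple of $v_-\otimes u_0-v_+\otimes X'u_0$. The image of this vector is $-v_+\otimes X'^2u_0$. The coefficient of the lowest vector in $X'^2u_0$ is $2c$ or $2$, so the image is nonzero modulo $\s_{>0}$.
\end{proof}

We identify $A$ with its image. Remark~\ref{gens} and the weights listed in Section~\ref{semi} show that $U$ is polynomial, with the following generators. In each line the $c_{i,j}$ are those for which $\phi_{i,j}$ is among the generators of Remark~\ref{gens}.
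\begin{itemize}
\item Flags $(2)$, $(4)$. Put $f=P_1X_\delta$, resp.\ $f=P_1$. The generators are $f$, $f(C_1-C_2)$, $fQ/P_1$ of weight $1$, and the $f^2c_{i,j}$ of weight $2$.
\item Flags $(1,4)$, $(1,6)$. Put $f=f_1P_2$, resp.\ $f=f_1^2P_2$. The generators are $f$, $fQ/P_2$ of weight $1$, and the $f^2c_{i,j}$ of weight $2$. In type ${\rm E}_7$ there is also the Casimir element of $\fsl_2$, of weight $0$.
\item Flag $(1)$. The generators are $f=f_1X_\delta$ and $fc_{2,j}$ ($j\le4$), of weight $2$.
\item Flag $(1,3)$. The generators are $g=g_2$ of weight $1$, and $f=f_1f_2$, $fc_{3,j}$ ($j\le4$) of weight $2$.
\item Flag $(1,5)$, $s=2$. The generators are $g=g_2$ of weight $1$, and $f=f_1f_2$, $(f-g^2)c_{2,1}$, $fc_{3,1}$, $fc_{3,2}$ of weight $2$.
\item Flag $(1,5)$, $s=5$. The generators are $f_1g_2$ of weight $1$, and $f_1^3f_2$, $f_1^2\phi_{2,1}$, $f_1^3\phi_{3,1}$, $f_1^3\phi_{3,2}$ of weight $2$.
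\end{itemize}

Leave aside the last case, and restrict further to $\z\oplus\ft$. Write $x=\sum x_a\ep_a$ for the component in $\ft$. The space $V$ splits into orthogonal $(\z\oplus\ft)$-stable pieces compatible with the flag, and the $\Phi_i$ are multiplicative. One finds that $f$ and $g$ depend only on the component in $\z$, where they are algebraically independent, and that
$$\chi_i=\prod\bigl(t^2-(x_a-x_{a+1})^2\bigr)\quad(i\le r),\qquad\chi_{r+1}=t^{\epsilon}\prod(t^2-x_a^2),\quad\epsilon\in\{0,1\}.$$
The first product is over the $a$ with $s_{i-1}<a<s_i$ and $\ep_a-\ep_{a+1}\in\ft$. The second is over the $a$ with $\ep_a\in\ft$, and $Q/P_r$ is a multiple of the product of these $x_a$. So this restriction is still injective, and each $F\in A$ becomes
\begin{equation}\label{coef}
F=\sum g^af^bh_{ab}(x),\qquad h_{ab}\in k[\ft],
\end{equation}
where $g$ is absent if it has not been defined.

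By (R3), $A\cap S(\m)$ contains a nonzero element of the same weight as $f$. It does not depend on $x$, so it is a polynomial in $f$ and $g$. It is a multiple of $f$, because $f$ is a function on $\g/\p$ and $g^2$ is not. Hence $f\in A$.

Let $w$ be an element of the Weyl group of the Levi subalgebra which stabilizes $\ft$, with representative $\dot w\in\mathbf P'$. Then $\dot w$ stabilizes $\z$ and fixes $F$ and $f$. \emph{So the $h_{ab}$ are $w$-invariant, provided that $g$ is absent or $\dot w$ fixes $g|_\z$.}

We use two kinds of elements $w$. The first are the reflections in roots lying in $\ft$. For the second, suppose $b_i=b_j$, and put $\eta=\frac12(\beta_i-\beta_j)$. Let $\mu\in\ft$ be a unit vector such that $\eta+\mu$ is a root. Then $\eta\pm\mu$ are roots orthogonal to $\varpi$, and $w=r_{\eta+\mu}r_{\eta-\mu}$ acts on $\ft$ as the reflection in $\mu$.

\section{Types ${\rm E}_7$ and ${\rm E}_8$, the maximal case.}

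We write $e_j$ for the elementary symmetric polynomials.

\begin{lemma}\label{E1}
$A$ is polynomial for $s=4,6$ in type ${\rm E}_7$ and for $s=1,6$ in type ${\rm E}_8$, with generators of weights $n_\Gamma$.
\end{lemma}

\begin{proof}
In each case exactly two of the $b_j$ are equal, which defines $\eta$. The following orthonormal vectors $\mu_1,\dots,\mu_d$ of $\ft$ are such that $\eta+\mu_a$ is a root. We put $z_a=(\mu_a,x)$, and complete these to coordinates on $\ft$ by $y$ and $y'$ as shown.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c|c}
&d&\mu_a&y&y'\\ \hline
{\rm E}_7,\ s=4&2&\frac12(\ep_5+\ep_6\pm\delta)&x_5-x_6&x_3-x_4\\
{\rm E}_7,\ s=6&4&\frac12(\ep_3\pm\ep_4\pm\ep_5\pm\ep_6)_{\rm odd}&x_1-x_2&\\
{\rm E}_8,\ s=1&6&\frac12([1\bar2]\pm[3\bar4]),\ \frac12(\ep_5\pm\ep_6\pm\ep_7\pm\ep_8)_{\rm even}&&\\
{\rm E}_8,\ s=6&4&\frac12(\ep_5\pm\ep_6\pm\ep_7\pm\ep_8)_{\rm odd}&&x_3-x_4
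\end{array}$$
The subscript is the parity of the number of minus signs. An element of $A_n$ is $f^nh(x)$. The $\mu_a-\mu_b$ are roots lying in $\ft$, and so are the vectors defining $y$ and $y'$. By Section~\ref{restr}, $h$ is therefore a polynomial in $y^2$, $y'^2$ and the symmetric functions of the $z_a^2$.

Consider the substitution
$$z_a\mapsto z_a+\tau/2,\qquad y\mapsto y+\tau,\qquad y'\mapsto\tau y'.$$
For the flags $(2)$ and $(4)$, it adds $\tau$ to $x_1-x_2$ and to $x_3$, resp.\ $x_5$. For the flag $(1,4)$, it adds $\tau$ to $x_5$ and multiplies $x_3-x_4$ by $\tau$. In each case it fixes the other coordinates that occur in the generators of $U$. From the list of these generators, $h$ has degree at most $n$ in $\tau$.

Put $u=\frac1d\sum z_a^2$ and $\bar z=\frac1d\sum z_a$. The ring containing $h$ is freely generated by
$$u,\qquad e_j(z_1^2-u,\dots,z_d^2-u)\ \ (2\le j\le d),\qquad y^2-4u,\qquad y'^2,$$
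the last two being present only when $y$, resp.\ $y'$, is. Their leading terms in $\tau$ are
$$\tau^2/4,\qquad\tau^je_j(z_1-\bar z,\dots,z_d-\bar z),\qquad\tau(2y-4\bar z),\qquad\tau^2y'^2,$$
and these are algebraically independent. So $A$ lies in a polynomial algebra with generators of weights $1,2$ and $2,3,\dots,d$, one more of weight $1$ if $y$ occurs, and one more of weight $2$ if $y'$ occurs. These weights are the $n_\Gamma$. By (R2) the inclusion is an equality.
\end{proof}

\begin{lemma}\label{E2}
$A$ is polynomial for $s=7$ in types ${\rm E}_7$ and ${\rm E}_8$, with generators of weights $n_\Gamma$.
\end{lemma}

\begin{proof}
In type ${\rm E}_8$ we have $A_1\ne0$, so $g\in A$. The space $\ft$ is spanned by four of the $\ep_a$. Let $e_j$ be evaluated at the corresponding $x_a^2$. In \eqref{coef}, $h_{ab}$ is a polynomial of degree at most $b$ in $e_1,\dots,e_4$.

Take $\eta=\frac12([12]-\delta)$ in type ${\rm E}_7$ and $\eta=\frac12([1\bar2]-[34])$ in type ${\rm E}_8$. Then $h_{ab}$ is also invariant under the reflection in a vector $\frac12(\pm1,\pm1,\pm1,\pm1)$, hence under the Weyl group of type ${\rm F}_4$. The invariants of this group are generated by
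\begin{gather*}
I_2=e_1,\qquad I_6=6e_3-e_1e_2,\qquad I_8=e_2^2-3e_1e_3+12e_4,\\
I_{12}=2e_2^3-9e_1e_2e_3+27e_1^2e_4-72e_2e_4+27e_3^2.
\end{gather*}
These have degrees $1,2,2,3$ in the $e_j$, and their top homogeneous parts are algebraically independent. So $A$ lies in the algebra generated by $f$, $fI_2$, $f^2I_6$, $f^2I_8$, $f^3I_{12}$, and by $g$ in type ${\rm E}_8$. The weights are the $n_\Gamma$, and (R2) gives equality.
\end{proof}

\begin{lemma}\label{E3}
$A$ is polynomial for $s=4,5$ in type ${\rm E}_8$.
\end{lemma}

\begin{proof}
Both $A$ and $U$ have transcendence degree $5$. By (R5) it suffices to find four elements of $A$ belonging to a system of free generators of $U$. The generators of $U$ have weights $1,1,2,2,2$ for $s=4$, and $1,2,2,2,2$ for $s=5$. In both cases (R2) shows that $A_1\ne0$ and that $A_2$ has codimension at most one in $U_2$.

If $A_1=U_1$, then $A_2\supset U_1^2$. We take a basis of $A_1$, and all but one of the generators of weight $2$, suitably chosen.

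Otherwise $s=4$. Let $0\ne u\in A_1$ and $z\in U_1\setminus A_1$. Since $A$ is normal, it cannot contain both $uz$ and $z^2$. So $U_1^2\not\subset A_2$, and therefore $A_2+U_1^2=U_2$. We take $u$ and three elements of $A_2$ which are independent modulo $U_1^2$.
\end{proof}

\begin{lemma}\label{E4}
$A$ is not polynomial for $s=2$ in type ${\rm E}_8$.
\end{lemma}

\begin{proof}
Put $\Delta=f-g^2$, $u_1=(x_3-x_4)^2$, $u_2=(x_7+x_8)^2$ and $u_3=(x_7-x_8)^2$. Then
$$U=k\bigl[g,\ f,\ \Delta u_1,\ f(u_2+u_3),\ f(u_2-u_3)^2\bigr].$$
Take $\eta=\frac12([1\bar2]-[56])$ and $\mu=\frac12([3\bar4]+[78])$. The corresponding $w$ exchanges $u_1$ and $u_2$ and fixes $u_3$.

Here $\z=\so_8\times\fsl_2$, and $\p\cap\so_8$ has flag $(1,3)$. By Remark~\ref{gens}, $g|_\z$ spans the semi-invariants of $\p\cap\z$ of weight $\varpi$. Since $\dot w^2$ lies in the torus of $\mathbf P'$, we get $\dot wg|_\z=\pm g|_\z$. A polynomial which is symmetric in $u_2,u_3$ and antisymmetric in $u_1,u_2$ is zero. So, whatever the sign, all coefficients in \eqref{coef} are symmetric in $u_1,u_2,u_3$.

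Thus an element of $A_n$ is $\sum f^a\Delta^bh'_{ab}$, multiplied by $g$ if $n$ is odd, where $a+b=\lfloor n/2\rfloor$ and $h'_{ab}$ is symmetric. Since the element lies in $U$, the polynomial $h'_{ab}$ has degree at most $b$ in $u_1$, and total degree at most $a$ in $u_2+u_3$ and $(u_2-u_3)^2$.

If $a=0$ or $b=0$, then $h'_{ab}$ is constant. If $a=b=1$, the first condition makes $h'_{11}$ a combination of $1,e_1,e_2,e_3$. The second excludes $e_2$ and $e_3$, because $4u_2u_3=(u_2+u_3)^2-(u_2-u_3)^2$. Therefore
$$A_1\subset kg,\qquad A_n\subset k[g,f]\ \ (n\le3),\qquad A_n\subset k[g,f,f\Delta e_1]\ \ (n\le5).$$

Suppose $A$ is polynomial. Its five generators then have weights at least $1,2,4,6,6$. Since $\deg g=4$ and $\deg f=8$, a homogeneous element of weight $n$ has degree at least $4n$, and at least $4n+2$ unless it lies in $k[g,f]$. The degrees of the generators thus add up to at least $4\cdot19+6=82$. But $\dim\p_\Lambda=63+92=155$, so (R4) bounds this sum by $\frac12(155+5)=80$.
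\end{proof}

\begin{theorem}\label{thmmax}
Let $\p$ be the maximal parabolic subalgebra of a simple Lie algebra $\g$ attached to $\pi'=\pi\setminus\{\alpha_s\}$. Then $Sy(\p)$ is a polynomial algebra, except exactly when $\g$ is of type ${\rm E}_8$ and $s\in\{2,8\}$.
\end{theorem}

\begin{proof}
The two bounds of \cite{FJ1} agree (see also \cite{FL1}) in types A and C, and for $s=1$ in ${\rm G}_2$, $s=2,3,4$ in ${\rm F}_4$, $s=3,4,5$ in ${\rm E}_6$, $s=2,5$ in ${\rm E}_7$ and $s=3$ in ${\rm E}_8$. The cases $s=2$ in ${\rm G}_2$ and ${\rm E}_6$, and $s=1$ in ${\rm F}_4$ and ${\rm E}_7$, are in \cite{PPY}. Types B and D, $s=1,6$ in ${\rm E}_6$ and $s=3$ in ${\rm E}_7$ are covered by \cite{FL2}. The case $s=8$ in ${\rm E}_8$ is \cite{Y}. What remains is the table of Section~\ref{restr}, which is settled by Lemmas~\ref{E1}--\ref{E4}.
\end{proof}

\section{Types ${\rm F}_4$, ${\rm E}_6$ and ${\rm E}_7$, a non-maximal case.}

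\begin{lemma}\label{heis}
$Sy(\p)$ is not polynomial for $\pi'=\{\alpha_2,\alpha_3\}$ in type ${\rm F}_4$, for $\pi'=\{\alpha_3,\alpha_4,\alpha_5\}$ in type ${\rm E}_6$, and for $\pi'=\pi\setminus\{\alpha_1,\alpha_7\}$ in type ${\rm E}_7$.
\end{lemma}

\begin{proof}
Let $\theta$ be the highest root, put $e=X_\theta$, and let $\g=\bigoplus\g(j)$ be the grading by $\theta^\vee$. The derived algebra $\mathfrak l$ of $\g(0)$ is $\fsp_6$, $\fsl_6$ or $\so_{12}$. We have $\p=k\theta^\vee\oplus\q\oplus\g(1)\oplus ke$, where $\q\subset\mathfrak l$ is the stabilizer of a line $kv$ and of a hyperplane $\ker\ell\supset kv$ in the natural module. In the symplectic and orthogonal cases, $\ker\ell=v^\perp$.

The algebra $Sy(\q)$ is freely generated by the nonzero coefficients $q_j$ of
$$\Psi(t)=\ell\bigl(\operatorname{adj}(t-X)v\bigr),$$
where $\operatorname{adj}$ is the adjugate matrix. This is \cite[Thms.~4.2, 4.4]{PPY} for $\fsl_6$ and $\fsp_6$, and Remark~\ref{gens} for $\so_{12}$. The $q_j$ all have the same weight and have distinct degrees.

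Splitting off the Heisenberg algebra $\g(1)\oplus ke$, as in \cite{J1,PPY}, gives
$$A[e^{-1}]=k[e^{\pm1}][\tilde q_j],\qquad\tilde q_j=q_j(x+e^{-1}\nu).$$
Here $x\in\q^*$, and $\nu\in\mathfrak l$ is a multiple of the moment map of $\g(1)^*$. Let $\gamma$ be the highest weight of $\g(1)$. The vector $X_\gamma+X_{\theta-\gamma}$ is principal nilpotent in an $\fsl_3$, with characteristic $2\theta^\vee$, so its orbit is open in $\g(1)$. Hence the generic value of $\nu$ is a generic conjugate of a multiple of the projection of $\gamma$ to $\mathfrak l$. In all three cases this means that $\nu^2$ is a nonzero scalar $\lambda$.

Put $\tau=e^{-1}$. For $\fsp_6$ and $\fsl_6$,
$$\Psi(t)|_{X=\tau\nu}=\tau\,\ell(\nu v)\,(t^2-\tau^2\lambda)^2.$$
For $\so_{12}$ we have $\Psi(t)|_{X=\tau\nu}=0$, and the part of $\Psi(t)|_{X=x+\tau\nu}$ which is linear in $x$ is
$$\tau\,\ell\bigl((\nu x+x\nu)v\bigr)\,t\,(t^2-\tau^2\lambda)^4.$$
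In each case three of the $\tilde q_j$ have leading coefficients in $\tau$ equal to nonzero constant multiples of $\rho$, $\lambda\rho$, $\lambda^2\rho$, for some function $\rho\ne0$. These are algebraically dependent.

Suppose $A$ is polynomial. We may take $e$ as one of its homogeneous generators. Setting $e=1$, the others give homogeneous generators of $Sy(\q)$, which must be multiples of the $q_j$. So the other generators are the $e^{n_j}\tilde q_j$, with $n_j$ minimal. Their classes in $A/eA\subset S(\p)/eS(\p)$ are the leading coefficients of the $\tilde q_j$, and they must be algebraically independent. This is a contradiction.
\end{proof}

\begin{theorem}\label{thmall}
Let $\g$ be a simple Lie algebra. Then $Sy(\p)$ is a polynomial algebra for every parabolic subalgebra $\p$ of $\g$ if and only if $\g$ is of type ${\rm A}_n$, ${\rm C}_n$ or ${\rm G}_2$, or of type ${\rm B}_n$ or ${\rm D}_n$ with $n\le5$.
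\end{theorem}

\begin{proof}
Types A and C are in \cite{FJ1}. In type ${\rm G}_2$ a proper parabolic subalgebra is Borel or maximal, so \cite{J1} and Theorem~\ref{thmmax} apply. Conditions (I) and (II) both force $s_r\ge6$, so Theorem~\ref{thmBD} covers types B and D in rank at most $5$.

Conversely, the flag $(2,4,6)$ satisfies (I) in type ${\rm B}_n$ for $n\ge6$ and in type ${\rm D}_n$ for $n\ge7$. The flag $(1,2,6)$ satisfies (II) in type ${\rm D}_6$. The remaining types are covered by Lemma~\ref{heis} and Theorem~\ref{thmmax}.
\end{proof}

\end{document}
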